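# An elementary proof of the classification of algebraic curvature tensors of rank 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey and Zhang proved that in signature $(p,q)$ with $q\ge5$, an algebraic curvature tensor whose skew-symmetric curvature operator has rank $2$ on every spacelike $2$ plane is, up to sign, the tensor $R_\phi$ of a self-adjoint map $\phi$. We derive this theorem in four short steps from the Plücker relation. The proof uses no algebraic topology, treats all signatures at once, and needs only $q\ge3$, which is optimal. We also give short proofs of their classifications of rank $2$ Ivanov-Petrova tensors and of rank $2$ maps between two different spaces.

## §1 Introduction

At each point of a pseudo-Riemannian manifold, the curvature tensor of the Levi-Civita connection satisfies

$$R(x,y,z,w)=-R(y,x,z,w)=R(z,w,x,y),\tag{1.1.a}$$

$$R(x,y,z,w)+R(y,z,x,w)+R(z,x,y,w)=0.\tag{1.1.b}$$

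Our concern is with the linear algebra of these identities. Let $V$ be a finite dimensional real vector space with a non-degenerate inner product $\langle\cdot,\cdot\rangle$ of signature $(p,q)$. A subspace is *spacelike* if the inner product is positive definite on it, and a vector $x$ is *spacelike* if $\langle x,x\rangle>0$. The maximal spacelike subspaces have dimension $q$.

An *algebraic curvature tensor* is an element $R\in\otimes^4V^*$ satisfying (1.1.a) and (1.1.b). It defines operators $R(x,y)$ by $\langle R(x,y)z,w\rangle=R(x,y,z,w)$. The *skew-symmetric curvature operator* of an oriented spacelike $2$ plane $\pi$ is $R(\pi):=R(e_1,e_2)$, where $\{e_1,e_2\}$ is any oriented orthonormal basis of $\pi$. One says that $R$ has *rank $r$* if every such $R(\pi)$ has rank $r$.

Ivanov and Petrova [6] studied the eigenvalues of $R(\pi)$ in dimension $4$. Gilkey, Leahy and Sadofsky [3] and Zhang [12] then showed by topological methods that in many signatures a non-zero constant rank must be $2$. The basic examples of rank $2$ come from the Gauss equation of a hypersurface. For a self-adjoint map $\phi$ of $V$, put

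$$R_\phi(x,y)z:=\langle\phi y,z\rangle\phi x-\langle\phi x,z\rangle\phi y.$$

Call a self-adjoint map *admissible* if no spacelike vector lies in its kernel. For $q\ge5$, the following is the main theorem of Gilkey and Zhang [5, Theorem 1.2].

**1.1 Theorem.** *Let $q\ge3$.*

1. *For every admissible $\phi$, the tensors $\pm R_\phi$ are algebraic curvature tensors of rank $2$.*
2. *Every algebraic curvature tensor of rank $2$ equals $\pm R_\phi$ for some admissible $\phi$.*

A tensor is called *Ivanov-Petrova* if the complex Jordan normal form of $R(\pi)$ does not depend on the oriented spacelike $2$ plane $\pi$. Theorem 1.1 lets us extend [5, Theorem 1.3] from $q\ge5$ to $q\ge3$.

**1.2 Theorem.** *Let $q\ge3$, and let $R=\pm R_\phi$ with $\phi$ admissible. Then $R$ is Ivanov-Petrova if and only if there is a constant $C$, possibly zero, with $\langle\phi x,\phi y\rangle=C\langle x,y\rangle$ for all $x,y\in V$.*

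Gilkey and Zhang deduce their main theorem from a result about two inner product spaces $A$ and $B$, of signatures $(p_A,q_A)$ and $(p_B,q_B)$. Identify $\Lambda^2B$ with $\mathfrak{so}(B)$ by $(b_1\wedge b_2)b=\langle b_2,b\rangle b_1-\langle b_1,b\rangle b_2$. An alternating bilinear map $T:A\times A\to\Lambda^2B$ is *admissible* if $T(x,y)$ has rank $2$ whenever $x$ and $y$ span a spacelike $2$ plane. Given a linear map $\phi:A\to B$, a vector $\xi\in B$, and an alternating bilinear map $\chi:A\times A\to B$, set

$$T_\phi(x,y):=\phi x\wedge\phi y\quad\text{and}\quad T_{\chi,\xi}(x,y):=\xi\wedge\chi(x,y).$$

We do not need their result [5, Theorem 1.4], but it too has a short proof, which we include.

**1.3 Theorem.** *Let $q_A\ge5$.*

1. *$T_\phi$ is admissible exactly when $\ker\phi$ has no spacelike vector. $T_{\chi,\xi}$ is admissible exactly when $\xi$ and $\chi(x,y)$ are linearly independent for all $x,y$ spanning a spacelike $2$ plane.*
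2. *Every admissible $T$ has the form $T_{\chi,\xi}$ or $\pm T_\phi$.*

The proof in [5] builds on [3]. It associates to $T$ a map of projective spaces, which is linearized in the definite case with the help of invariance of domain and covering spaces. The linearizations are then glued along chains of spacelike subspaces and extended to all vectors. Only at the end are the pair symmetry and the Bianchi identity used. Later accounts such as [4] quote the classification with the same hypothesis $q\ge5$.

We use the curvature symmetries from the start. They provide a splitting $V=\pi\oplus H$, determined by a single plane $\pi$, in which $\phi$ can be read off from the sectional curvatures. There is no projective map to linearize, nothing to glue, and no division into cases.

There is also an older literature on solving the Gauss equation, going back to Thomas [8] and O'Neill [7]. Closest to our subject is the work of Vilms, who characterized the symmetric operators on $\Lambda^2V$ that are exterior squares of symmetric maps [9] and expressed bounds on the rank as polynomial identities [10]; see also Gabel and Zoltek [2]. For $p=0$ the statement of Theorem 1.1 overlaps with this literature, and we claim no priority for it there. Linear maps preserving decomposable multivectors were studied by Chow [1] and Westwick [11]. The Plücker relation and the separation of variables in §3 are classical tools, but we have not seen them combined in this way.

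The paper is arranged as follows. In §2 we record the Plücker relation and prove Theorem 1.1 (1). In §3 we prove Theorem 1.1 (2); these two sections contain the whole proof of the main theorem. Theorems 1.2 and 1.3 are proved in §4 and §5. In §6 we show that Theorem 1.1 fails for $q=2$. The realization of $\pm R_\phi$ by a hypersurface [5, Theorem 1.5] is a separate computation, which we do not repeat.

## §2 Preliminary observations

A polynomial that vanishes on a non-empty open subset of a real vector space is zero. We often apply this to the open set of spacelike vectors and to the open set of pairs that span a spacelike $2$ plane. We also use the standard fact that an algebraic curvature tensor with $R(x,y,y,x)\equiv0$ is zero.

**2.1 Lemma.** *Let $q\ge2$, and suppose that $R(\pi)$ has rank at most $2$ for every spacelike $2$ plane $\pi$. Then for all $x,y\in V$, the $2$ form $\omega:=R(x,y,\cdot,\cdot)$ satisfies*

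$$\omega(z_1,z_2)\,\omega(z_3,z_4)=\omega(z_1,z_3)\,\omega(z_2,z_4)-\omega(z_1,z_4)\,\omega(z_2,z_3).\tag{2.1.a}$$

*Proof.* Equation (2.1.a) is the Plücker relation $\omega\wedge\omega=0$. It holds when $x$ and $y$ span a spacelike $2$ plane, since $\omega$ is then a product of two $1$ forms. It is polynomial in $(x,y)$, so it holds always. ∎

For a symmetric bilinear form $L$ on $V$, write

$$R_L(x,y,z,w):=L(y,z)L(x,w)-L(x,z)L(y,w).$$

Thus $R_\phi=R_L$ when $L(x,y)=\langle\phi x,y\rangle$. Since $R_L(x,y,\cdot,\cdot)=L(y,\cdot)\wedge L(x,\cdot)$, every $R_L$ satisfies (2.1.a).

**2.2 The proof of Theorem 1.1 (1).** The symmetry of $L$ gives (1.1.a), and it makes the six terms of (1.1.b) cancel in pairs. The form $L(y,\cdot)\wedge L(x,\cdot)$ has rank $2$ exactly when $\phi x$ and $\phi y$ are linearly independent. An admissible $\phi$ is injective on each spacelike $2$ plane, so $\pm R_\phi$ has rank $2$. ∎

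## §3 The proof of Theorem 1.1 (2)

Let $R$ have rank $2$, and put $K(x,y):=R(x,y,y,x)$. Since $R\ne0$, the polynomial $K$ is not zero. We may therefore fix $e$ and $f$ which span a spacelike $2$ plane $\pi$ and satisfy $K(e,f)\ne0$.

The kernel $H$ of $R(e,f)$ has codimension $2$. It meets $\pi$ trivially because $K(e,f)\ne0$. Hence

$$V=\pi\oplus H,$$

where the sum need not be orthogonal. Throughout this section, $u,v$ denote vectors of $\pi$, and $h,k,l$ denote vectors of $H$. As $R(u,v)$ is a multiple of $R(e,f)$, we have

$$R(u,v,h,x)=R(x,h,u,v)=0\quad\text{for all }x\in V.\tag{3.a}$$

**3.1 One substitution in the Plücker relation.** Let $\{u,v\}$ be a basis of $\pi$, and let $t\in\mathbb R$. Apply (2.1.a) to $\omega=R(u,v+th,\cdot,\cdot)$ and the four vectors $u,v,k,l$. By (3.a), the result is

$$t\,R(u,v,u,v)\,R(u,h,k,l)=t^2\{R(u,h,u,k)R(u,h,v,l)-R(u,h,u,l)R(u,h,v,k)\}.$$

The coefficients of $t$ and of $t^2$ must both vanish. Since $R(u,v,u,v)\ne0$, we obtain

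$$R(u,h,k,l)=0,\tag{3.1.a}$$

$$R(u,h,u,k)\,R(u,h,v,l)=R(u,h,u,l)\,R(u,h,v,k).\tag{3.1.b}$$

By continuity, these hold for all $u,v\in\pi$.

**3.2 The mixed components.** Put $Q(u,v;h,k):=R(u,h,k,v)$. By (3.a), the middle term of the Bianchi identity

$$R(u,h,k,v)+R(h,k,u,v)+R(k,u,h,v)=0$$

is zero, so $Q$ is symmetric in $(h,k)$. Since $R(u,h,k,v)=R(v,k,h,u)$, it is also symmetric in $(u,v)$.

Because $q\ge3$, the plane $\pi$ lies in a spacelike subspace of dimension $3$. This subspace contains a non-zero vector $h_1\in H$. For $0\ne u\in\pi$, the vectors $u$ and $h_1$ span a spacelike $2$ plane, so the form $R(u,h_1,\cdot,\cdot)$ is not zero. It vanishes on $\pi\times\pi$ by (3.a), and on $H\times H$ by (3.1.a). Therefore

$$Q(u,\cdot\,;h_1,\cdot)\ne0\quad\text{for every }0\ne u\in\pi.\tag{3.2.a}$$

**3.3 Separation of variables.** Regard $K(u,h)=Q(u,u;h,h)$ as a function on $\pi\times H$. It determines $Q$ by polarization, so by (3.2.a) it is non-zero at some point $(u_0,h_0)$. Its derivatives in the directions $v\in\pi$ and $k\in H$ are

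$$\partial_vK=2Q(u,v;h,h),\qquad\partial_kK=2Q(u,u;h,k),\qquad\partial_v\partial_kK=4Q(u,v;h,k).$$

With $l=h$, equation (3.1.b) thus reads $\partial_kK\cdot\partial_vK=K\cdot\partial_v\partial_kK$. In other words,

$$\partial_v\partial_k\log|K|=0$$

on a product of small balls about $u_0$ and $h_0$. On this product, $\log|K|$ is a function of $u$ plus a function of $h$, and $K$ has constant sign. Hence

$$K(u,h)\,K(u_0,h_0)=K(u,h_0)\,K(u_0,h).$$

This identity is polynomial, so it holds on all of $\pi\times H$. It expresses $K$ as a quadratic form in $u$ times a quadratic form in $h$. Polarizing, we get symmetric bilinear forms $L_1$ on $\pi$ and $L_2$ on $H$ with

$$R(u,h,k,v)=L_1(u,v)\,L_2(h,k).\tag{3.3.a}$$

By (3.2.a), the form $L_1$ is non-degenerate.

**3.4 The construction of $\phi$.** Define

$$c:=\frac{K(e,f)}{L_1(e,e)L_1(f,f)-L_1(e,f)^2}\ne0,\qquad L:=L_1\oplus c^{-1}L_2,\qquad\tilde R:=cR_L.$$

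The choice of $c$ makes $\tilde R$ agree with $R$ when all four arguments lie in the $2$ plane $\pi$. Since $L(\pi,H)=0$, the tensor $\tilde R$ also satisfies (3.a), (3.1.a) and (3.3.a). Up to the symmetries (1.1.a), these account for all components having an argument in $\pi$. So $R$ and $\tilde R$ agree whenever at least one argument lies in $\pi$.

Both tensors satisfy the Plücker relation

$$R(x,y,e,f)\,R(x,y,z,w)=R(x,y,e,z)\,R(x,y,f,w)-R(x,y,e,w)\,R(x,y,f,z)$$

for all $x,y,z,w\in V$. Every factor here except $R(x,y,z,w)$ has an argument in $\pi$. Subtracting the two relations gives

$$R(x,y,e,f)\cdot(R-\tilde R)(x,y,z,w)=0.$$

The first factor is non-zero for $(x,y)$ near $(e,f)$. Thus the polynomial $R-\tilde R$ vanishes on a non-empty open set, and $R=cR_L$.

Define a self-adjoint map $\phi$ by $\langle\phi x,y\rangle=|c|^{1/2}L(x,y)$. Then $R=\pm R_\phi$. If a spacelike vector lay in $\ker\phi$, then $R$ would have rank $0$ on the spacelike $2$ planes through it. Hence $\phi$ is admissible. ∎

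## §4 Ivanov-Petrova tensors of rank 2

We prove Theorem 1.2 by the simultaneous diagonalization used in [5, §6]. Put $G(x,y):=\langle\phi x,\phi y\rangle$. Let $\{e_1,e_2\}$ be an oriented orthonormal basis of a spacelike $2$ plane $\pi$ with $G(e_1,e_2)=0$, and set $a_i:=G(e_i,e_i)$. The range of $R_\phi(\pi)$ has basis $\{\phi e_1,\phi e_2\}$, and

$$R_\phi(\pi)\phi e_1=-a_1\phi e_2,\qquad R_\phi(\pi)\phi e_2=a_2\phi e_1.$$

Consequently $\operatorname{Tr}\{R(\pi)^2\}=-2a_1a_2$. Moreover, $R(\pi)^2=0$ if and only if $a_1=a_2=0$.

Suppose that $G=C\langle\cdot,\cdot\rangle$. If $C\ne0$, then $R(\pi)$ has rank $2$ and has the eigenvalues $\pm\sqrt{-1}\,C$, so it is diagonalizable over $\mathbb C$. If $C=0$, it has rank $2$ and square zero. In both cases the Jordan normal form is independent of $\pi$.

Conversely, let $R$ be Ivanov-Petrova, and write $-2\lambda$ for the constant value of $\operatorname{Tr}\{R(\pi)^2\}$. Let $S$ be a spacelike subspace of dimension $3$. Diagonalize $G$ in an orthonormal basis of $S$, with entries $a_1,a_2,a_3$. Then

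$$a_1a_2=a_1a_3=a_2a_3=\lambda.$$

If $\lambda\ne0$, the $a_i$ are equal. If $\lambda=0$, two of them vanish. Then $R(\pi)^2=0$ for one plane $\pi$, hence for all, and so the third vanishes too. In either case $G|_S$ is a multiple of the inner product, and the multiple has square $\lambda$.

Every spacelike vector lies in such an $S$. The continuous function $G(x,x)/\langle x,x\rangle$ therefore takes at most two values on spacelike vectors, so it equals a constant $C$ on some ball. It follows that $G=C\langle\cdot,\cdot\rangle$ on all of $V$. ∎

## §5 Admissible maps between different spaces

A non-zero $w\in\Lambda^2B$ has rank $2$ if and only if $w\wedge w=0$. In that case $w=b_1\wedge b_2$ with $b_1,b_2$ linearly independent, and we call $\operatorname{Span}\{b_1,b_2\}$ the *plane* of $w$. If $b\ne0$ and $w\ne0$, then $b\wedge w=0$ exactly when $w$ has rank $2$ and $b$ lies in its plane.

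Theorem 1.3 (1) follows at once from this description of rank $2$. For assertion (2) we need two classical facts. The first is the description of pairwise adjacent planes used in [1, 11].

**5.1 Lemma.**

1. *Let $W\subset\Lambda^2B$ be a subspace with $\dim W\ge4$ and $w\wedge w=0$ for all $w\in W$. Then $\xi\wedge W=0$ for some $0\ne\xi\in B$.*
2. *Let $\beta,\gamma:A\to E$ be linear maps with $\operatorname{Rank}\beta\ge2$ and $\beta x\wedge\gamma x=0$ for all $x$. Then $\gamma$ is a multiple of $\beta$.*

*Proof.* (1) Polarization gives $w\wedge w'=0$ on $W$, so the planes of any two non-zero elements meet non-trivially. Take two independent elements. Their planes meet in a line $\mathbb R\xi$ and span a space $U$ of dimension $3$. Any plane meeting both either contains $\xi$ or lies in $U$. So $W$ is the union of its subspaces $\{w\in W:\xi\wedge w=0\}$ and $W\cap\Lambda^2U$. The second is proper, as $\dim\Lambda^2U=3$. A vector space is not a union of two proper subspaces, so the first is all of $W$.

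(2) Polarization gives $\beta x\wedge\gamma y+\beta y\wedge\gamma x=0$. If $\beta x=0$, then $\gamma x$ is parallel to every $\beta y$, so $\gamma x=0$. Hence $\gamma=F\beta$ for a linear map $F$ defined on the range of $\beta$. Every non-zero vector of that range is an eigenvector of $F$, so $F$ is a scalar. ∎

**5.2 The proof of Theorem 1.3 (2).** As in Lemma 2.1, we have $T(x,y)\wedge T(x,y)=0$ for all $x,y$. If $x$ is spacelike, then $T(x,\cdot)$ has kernel $\mathbb Rx$ on a maximal spacelike subspace containing $x$. So $\dim T(x,A)\ge q_A-1\ge4$, and Lemma 5.1 (1) provides $\xi_x\ne0$ with $\xi_x\wedge T(x,\cdot)=0$. The line $\mathbb R\xi_x$ is the one denoted $\Phi([x])$ in [5].

Suppose first that all the $\xi_x$ are multiples of one vector $\xi$. Then $\xi\wedge T(x,y)=0$ for spacelike $x$, hence for all $x$. So $T=\xi\wedge\chi$, where $\chi$ takes values in a fixed complement of $\mathbb R\xi$.

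Otherwise, choose spacelike $e$ and $f$ for which $\xi:=\xi_e$ and $\eta:=\xi_f$ span a $2$ plane $P$. Write

$$T(e,x)=\xi\wedge\beta x\quad\text{and}\quad T(f,x)=\eta\wedge\gamma x,$$

where $\beta$ and $\gamma$ are linear and have rank at least $4$. Expanding $T(e+f,x)\wedge T(e+f,x)=0$ gives $\xi\wedge\eta\wedge\beta x\wedge\gamma x=0$. Lemma 5.1 (2), applied in $B/P$, shows that $\gamma\equiv c\beta$ modulo $P$, with $c\ne0$. Replace $(\eta,\gamma)$ by $(c\eta,c^{-1}\gamma)$. Then $\gamma x-\beta x=s(x)\xi+t(x)\eta$ for linear functions $s$ and $t$. Setting $\phi x:=\beta x+s(x)\xi=\gamma x-t(x)\eta$, we have

$$T(e,x)=\xi\wedge\phi x\quad\text{and}\quad T(f,x)=\eta\wedge\phi x.\tag{5.2.a}$$

In particular, $\phi$ has rank at least $4$.

Let $x$ be spacelike with $\phi x\notin P$. The planes of the two bivectors in (5.2.a) both contain $\xi_x$, and they meet in $\mathbb R\phi x$. Hence

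$$\phi x\wedge T(x,y)=0.\tag{5.2.b}$$

Such $x$ form a non-empty open set, so (5.2.b) holds for all $x$ and $y$. Polarizing in $x$ yields

$$\phi e\wedge T(x,y)=-\phi x\wedge T(e,y)=\xi\wedge\phi x\wedge\phi y.\tag{5.2.c}$$

Since $\xi\wedge\phi e=T(e,e)=0$, we have $\phi e=\mu\xi$ for some $\mu\in\mathbb R$. By (5.2.b) and (5.2.c), the bivector $\mu T(x,y)-\phi x\wedge\phi y$ has zero exterior product with each of $\phi x$, $\phi y$ and $\xi$. It therefore vanishes when these three vectors are independent, which happens on a non-empty open set of pairs $(x,y)$. Thus $\mu T=T_\phi$. As $T_\phi\ne0$, we have $\mu\ne0$, and $T=\pm T_{\phi/\sqrt{|\mu|}}$. ∎

## §6 An example

**6.1 Example.** Theorem 1.1 (2) fails in signature $(p,2)$ for every $p\ge1$. Take an orthonormal basis of $V$. Let $\alpha$ and $\beta$ be the two spacelike coordinate functions, and let $\gamma$ be one of the remaining coordinate functions. Put

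$$\omega_1:=\alpha\wedge\beta,\qquad\omega_2:=\alpha\wedge\gamma,\qquad R:=\omega_1\otimes\omega_1+\omega_2\otimes\omega_2.$$

This is an algebraic curvature tensor because $\omega_i\wedge\omega_i=0$. We have

$$R(x,y,\cdot,\cdot)=\alpha\wedge\{\omega_1(x,y)\beta+\omega_2(x,y)\gamma\}.$$

The inner product is negative definite on $\ker\alpha\cap\ker\beta$. So $\omega_1(x,y)\ne0$ whenever $x$ and $y$ span a spacelike $2$ plane, and $R$ has rank $2$.

The operators $R(x,y)$ span a space of dimension $2$. The operators $R_\phi(x,y)$ span a space of dimension $\binom r2$, where $r=\operatorname{Rank}\phi$, and this number is never $2$. Hence $R$ is not of the form $\pm R_\phi$.
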